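\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\Inv}{\textup{(Inv)}}
\newcommand{\Sq}{\textup{(Sq)}}
\newcommand{\Id}{\textup{(Id)}}
\newcommand{\Zk}{\textup{(Z$_k$)}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{On products of three involutions, sums of three square-zero matrices and sums of idempotents}
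\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an arbitrary field, we determine which square matrices are products of three involutions, which are sums of three square-zero matrices, and which are sums of $k$ idempotents for a given $k\geq 4$. Sums of three idempotents are determined in characteristics $2$ and $3$. In every case the answer is an explicit recursion on the elementary divisors which lowers the size of the matrix.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is an arbitrary field, $\overline{\K}$ is an algebraic closure of it, and vector spaces are finite-dimensional. A square matrix $P$ is an involution if $P^2=I$, is square-zero if $P^2=0$, and is idempotent if $P^2=P$.

A matrix with determinant $\pm1$ is a product of four involutions \cite{GHR}, and a matrix with trace zero is a sum of four square-zero matrices \cite{WW,dSPsq}. Sums of idempotents were described in \cite{HPsum,Wu} in characteristic $0$. In characteristic $p$ they were described by de Seguins Pazzis \cite{dSP}, who bounded the number of summands and showed that four are enough if $p\leq 3$. Decompositions with two terms are classified in all three situations. To know the shortest decomposition of a given matrix, one must therefore answer the following questions:
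\begin{enumerate}[(i)]
\item Which matrices are products of three involutions?
\item Which matrices are sums of three square-zero matrices?
\item Given $k\geq3$, which matrices are sums of $k$ idempotents?
\end{enumerate}

Ballantine \cite{Bal} answered (i) for matrices of size at most $4$, for matrices with at most two invariant factors, and over $\F_2$, $\F_3$ and $\F_5$. For complex matrices, Liu \cite{Liu} gave necessary conditions and sufficient conditions on the dimensions of the eigenspaces; we claim no novelty for (i) over $\mathbb{C}$ when these dimensions are at most half the size. Partial answers to (ii) are due to Wang and Wu \cite{WW} and to Takahashi \cite{Tak}. In characteristic $2$, every matrix with trace zero is a sum of three square-zero matrices \cite[Theorem 1.3]{dSPsq}; the same paper judges that a general classification seems out of reach. Partial answers to (iii) are in \cite{Wang,dSP}.

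We answer (i) and (ii) completely, over every field. We answer (iii) over every field when $k\geq4$, and in characteristics $2$ and $3$ when $k=3$. All these results come from Theorem \ref{main}. A matrix that satisfies the obvious condition on its determinant or trace can only fail to decompose if it has a very large eigenspace, and in that case the question is equivalent to the same question for explicit smaller matrices.

The passage to smaller matrices relies on Katz's middle convolution \cite{Katz,DR}, in the form of the reflection functors of \cite{CBH,CBS}; for idempotents, the corresponding device goes back to Kruglyak, Rabanovich and Samo\u{\i}lenko \cite{KRS}. Over $\mathbb{C}$, such functors have led to root-theoretic criteria for a sum or product equation to have an irreducible solution in prescribed similarity classes, or a solution in the closures of these classes \cite{CB1,CB2,CBS,CBHu,Shu}. Questions (i)--(iii) differ in two respects. The field is arbitrary, which we handle by the constructions of Section \ref{base}. Moreover, reducible solutions count while the Jordan form must be obtained exactly. Reflection functors do not preserve this last requirement, and the main point of the paper is to restore it (Section \ref{exact}).

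\section{Additional notations}

Scalars are identified with scalar matrices. We write $A\sim B$ for similarity, $D(A_1,\dots,A_s)$ for a block-diagonal matrix, $\chi_A$ for the characteristic polynomial, and $J_a$ for the nilpotent Jordan block of size $a$. The matrix of size $0$ is allowed, and it has all the decompositions we consider.

For $A\in\Mat_n(\K)$ and $\lambda\in\K$, we denote by $A_\lambda$ the restriction of $A$ to $\im(A-\lambda)$. Up to similarity, it is obtained by shortening by one every Jordan block of $A$ for the eigenvalue $\lambda$. The similarity class of $A$ is thus determined by $n$ and by that of $A_\lambda$.

\begin{Def}
Matrices $B\in\Mat_n(\K)$ and $C\in\Mat_m(\K)$ are \textbf{$\lambda$-linked} if $B=\lambda+XY$ and $C=\lambda+YX$ for some rectangular matrices $X$ and $Y$.
\end{Def}

For instance, $A$ is $\lambda$-linked to $A_\lambda$. If $X$ is injective and $Y$ is surjective, then $C\sim B_\lambda$.

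\begin{Def}
A matrix is \textbf{$k$-partite} if it is similar to a $k\times k$ block matrix whose diagonal blocks are square and zero. Blocks of size $0$ are allowed.
\end{Def}

\begin{Def}
An integer $k\geq4$ being fixed, a scalar $\lambda$ is \textbf{dominant} for $A\in\Mat_n(\K)$ if $k\rk(A-\lambda)<2n$. We call $A$ \textbf{thin} if $\rk(A-\lambda)\geq n/2$ for all $\lambda\in\K$.
\end{Def}

For $k=4$, a dominant scalar is an eigenvalue whose eigenspace has dimension greater than $n/2$. For every $k\geq4$, there is at most one dominant scalar. If $A$ has more than $n/2$ invariant factors, then the smallest one has degree $1$. Consequently, a thin matrix has at most $n/2$ invariant factors, and no new dominant scalar appears in an extension of $\K$.

If $m:=\rk(A-\lambda)\leq n/2$, then at least $n-2m$ Jordan blocks of $A$ for $\lambda$ have size $1$, so that
\begin{equation}\label{split}
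A\sim D(A_0,\lambda I_{n-2m})\quad\text{with $A_0\in\Mat_{2m}(\K)$ thin.}
\end{equation}

\section{A review of classical results}

All the results of this section hold over every field.

\begin{theo}[Flanders \cite{Fla}]\label{flanders}
Let $a_1\geq a_2\geq\cdots$ and $b_1\geq b_2\geq\cdots$ be the sizes of the Jordan blocks of $B$ and $C$ for $\lambda$, completed with zeros. Then $B$ and $C$ are $\lambda$-linked iff they have the same elementary divisors prime to $t-\lambda$ and $|a_i-b_i|\leq1$ for all $i$.
\end{theo}

For the ``if'' part, one takes for $(X,Y)$ the direct sum of a pair of isomorphisms and of pairs $(X_i,Y_i)$ with $X_iY_i\sim J_{a_i}$ and $Y_iX_i\sim J_{b_i}$. This part therefore holds for any numbering of the blocks.

\begin{theo}[Fillmore \cite{Fil}, Sourour \cite{Sou}]\label{FS}
Let $A$ be a non-scalar square matrix.
\begin{enumerate}[(a)]
\item $A$ is the sum of a nilpotent matrix and a matrix with eigenvalues $0,\dots,0,\tr A$.
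\item If $A$ is invertible, it is the product of a unipotent matrix and a matrix with eigenvalues $1,\dots,1,\det A$.
\end{enumerate}
\end{theo}

\begin{theo}\label{two}
Let $S$ be a square matrix.
\begin{enumerate}[(a)]
\item $S$ is a product of two involutions iff it is invertible and $S\sim S^{-1}$ \cite{Won,Djo}.
\item $S$ is a sum of two square-zero matrices iff each of its invariant factors is an even or an odd polynomial \cite{Bot}.
\item Assume that $S$ has a single Jordan block for each non-zero eigenvalue in $\overline{\K}$, and that $\chi_S=t^a(t-\tau)h(t^2)$ with $\tau\in\{0,1,-1\}$ and $h\in\K[t]$. Then $S$ is a difference of two idempotents (a special case of \cite{HPdiff,dSPtwo}).
\end{enumerate}
\end{theo}

If $f$ is even or odd, then $\K[t]/(f)$ is graded by the parity of the degree. Hence the condition in (b) also characterizes the $2$-partite matrices. It does not involve the Jordan blocks for $0$. Since every matrix with trace zero is a sum of four square-zero matrices \cite[Theorem 1.1]{dSPsq}, it is a sum of two $2$-partite matrices.

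Finally, we need the following form of Rosenbrock's theorem \cite{Ros,Zab}.

\begin{theo}\label{rosen}
Let $A\in\Mat_n(\K)$ have at most $r$ invariant factors, with degrees $d_1\geq\dots\geq d_r\geq0$. Let $l_1\geq\dots\geq l_r\geq1$ have sum $n$ and satisfy $l_1+\dots+l_j\leq d_1+\dots+d_j$ for all $j$. Then there are vectors $w_1,\dots,w_r$ such that the $A^jw_i$, with $0\leq j<l_i$, form a basis of $\K^n$.
\end{theo}

\section{When is a matrix decomposable?}

We treat four problems together. A matrix is called \textbf{decomposable} if it is:
\begin{itemize}
\item[\Inv] a product of three involutions;
\item[\Sq] a sum of three square-zero matrices, where $\car(\K)\neq2$;
\item[\Id] a sum of three idempotents, where $\car(\K)=p\in\{2,3\}$;
\item[\Zk] a $k$-partite matrix, where $k\geq4$.
\end{itemize}
\emph{In the first three problems we set $k:=4$.} The following table defines the \textbf{admissible} matrices, the \textbf{regular} scalars and, for each regular $\lambda$, a scalar $\lambda^*$ and a polynomial $\varphi_\lambda$.
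$$\begin{array}{c|c|c|c|c}
 & A\text{ admissible} & \lambda\text{ regular} & \lambda^* & \varphi_\lambda(t)\\ \hline
\Inv & \det A=\pm1 & \lambda\neq0,\ \lambda^4\neq1 & -\lambda^{-1} & -\lambda^2t\\
\Sq & \tr A=0 & \lambda\neq0 & -\lambda & t+2\lambda\\
\Id & \tr A\in\F_p & \lambda\notin\F_p & 3-\lambda & t+2\lambda-3\\
\Zk & \tr A=0 & \lambda\neq0 & -\lambda & t+(k-2)\lambda
\end{array}$$
Every decomposable matrix is admissible, and $\lambda^*$ is regular.

\begin{theo}\label{main}
In each of the four problems, let $A\in\Mat_n(\K)$ be admissible.
\begin{enumerate}[(a)]
\item If no regular scalar is dominant for $A$, then $A$ is decomposable.
\item Assume that a regular scalar $\lambda$ is dominant for $A$, and set
$$n^*:=k\rk(A-\lambda)-n,\quad\text{so that } n^*<n.$$
Then $A$ is decomposable iff $n^*\geq0$ and some decomposable matrix $B\in\Mat_{n^*}(\K)$ is $\lambda^*$-linked to $\varphi_\lambda(A_\lambda)$.
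\end{enumerate}
\end{theo}

Theorem \ref{flanders} lists the finitely many similarity classes of candidates for $B$, so this decides every case from the elementary divisors of $A$. The recursion can only branch when $\lambda^*$ is an eigenvalue of $\varphi_\lambda(A_\lambda)$. Otherwise, with $m:=\rk(A-\lambda)$, one needs $n^*\geq m$, and the only candidate is $D\bigl(\varphi_\lambda(A_\lambda),\lambda^*I_{n^*-m}\bigr)$.

Here are three examples for \Sq{} over $\mathbb{Q}$. The matrix $D(4I_7,-7I_4)$ reduces to $D(I_4,-4)$, for which $n^*=-1$, so it is not a sum of three square-zero matrices. For $D(I_6,-3I_2)$ and $D(I_6,-3+J_2)$ we have $n^*=0$; the first is such a sum and the second is not.

\begin{cor}\label{idem}
Let $k\geq4$. A matrix $A\in\Mat_n(\K)$ is a sum of $k$ idempotents iff, for some integer $N$ with $0\leq N\leq kn$ and $N\cdot1_\K=\tr A$, the matrix $A-1$ is $(-1)$-linked to a $k$-partite matrix of size $N$. Theorems \ref{flanders} and \ref{main} therefore decide whether $A$ is such a sum.
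\end{cor}

\begin{cor}\label{descent}
Let $A\in\Mat_n(\K)$. If, over some extension of $\K$, the matrix $A$ is a product of three involutions, a sum of three square-zero matrices, or a sum of $k\geq4$ idempotents, then it has a decomposition of the same kind over $\K$.
\end{cor}

\begin{cor}\label{four}
If $\car(\K)\neq2$, a matrix is a sum of three square-zero matrices iff it is $4$-partite.
\end{cor}

The rest of the paper is devoted to the proofs.

\section{Systems and their duals}

\subsection{Framed systems}

In problems \Inv, \Sq{} and \Id, set $c:=-2$, $0$ and $1$ respectively. A \textbf{system} $M$ consists of spaces $V,V_1,V_2,V_3$ and linear maps $u_i:V_i\to V$ and $v_i:V\to V_i$ such that $v_iu_i=c$. Its \textbf{operator} is
$$z:=(1+u_1v_1)(1+u_2v_2)(1+u_3v_3)$$
in \Inv, and $z:=u_1v_1+u_2v_2+u_3v_3$ in \Sq{} and \Id. The three terms are then involutions, square-zero or idempotent, respectively. Conversely, rank factorizations turn any decomposition into a system.

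In problem \Zk, a system is a space $V=V_1\oplus\dots\oplus V_k$ with an operator $z$ whose diagonal blocks are zero.

We write $V_M$ and $z_M$ when necessary, and call $|M|:=\dim V$ the \textbf{size} of $M$. We say that $M$ \textbf{realizes} $A$ if $z_M\sim A$. Thus $A$ is decomposable iff some system realizes it.

\begin{Def}
A \textbf{$\lambda$-framed system} $\calF=(M,W,X,Y)$ consists of a system $M$, a space $W$, and linear maps $X:W\to V$ and $Y:V\to W$ such that $z=\lambda+XY$. Its size is $|M|$, its \textbf{core} is $\lambda+YX$, and its \textbf{excess} is
$$e(\calF):=2|M|-k\dim W.$$
\end{Def}

Morphisms are families of linear maps that commute with all the structure maps (and respect the grading in \Zk). Systems form an abelian category, as do $\lambda$-framed systems, with the obvious subobjects and quotients. Every subsystem $N$ of $M$ underlies the two subobjects $(N,YV_N)$ and $(N,X^{-1}V_N)$ of $\calF$.

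\begin{Def}
A system is \textbf{level} if $\dim V=2\dim V_1$ in the first three problems, or if all the $V_i$ have the same dimension in \Zk. It is \textbf{balanced} if all its subsystems are level. A framed system is level or balanced if its underlying system is.
\end{Def}

Subsystems and quotients of a balanced system are balanced. A framed system is balanced iff all its subobjects are level.

\subsection{The duality}

\begin{prop}\label{dual}
Let $\lambda$ be regular. There is an equivalence $\Phi$ from the category of $\lambda$-framed systems to that of $\lambda^*$-framed systems with the following properties. If $\calF$ has size $n$ and its core $C$ has size $m$, then $\Phi\calF$ has size $km-n$ and core $\varphi_\lambda(C)$. Moreover, $\Phi\calF$ is level iff $\calF$ is.
\end{prop}

\begin{proof}[Proof for \Zk]
Let $X_i:W\to V_i$ and $Y_i:V_i\to W$ be the components of $X$ and $Y$. The diagonal blocks of $\lambda+XY$ vanish iff $X_iY_i=-\lambda$ for all $i$. Then $P_i:=-\lambda^{-1}Y_iX_i$ is idempotent, and it determines $(V_i,X_i,Y_i)$ up to a unique isomorphism. So $\lambda$-framed systems are equivalent to $k$-tuples of idempotents on a space $W$, with
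\begin{equation}\label{dict}
\dim V_i=\rk P_i\quad\text{and}\quad C=\lambda-\lambda(P_1+\dots+P_k).
\end{equation}
Replace $\lambda$ with $-\lambda$ and each $P_i$ with $1-P_i$.
\end{proof}

\begin{proof}[Proof for \Inv, \Sq{} and \Id]
We compose reflection functors as in \cite{CBH,CBS}, and we give their construction since one of the relations is left free here.

Set $\varepsilon:=1$ in \Inv{} and $\varepsilon:=0$ otherwise. For scalars or endomorphisms, put $x*y:=x+y+\varepsilon xy$. This law is associative, has neutral element $0$, and scalars are central for it. It makes $\Gamma:=\{x\in\K:1+\varepsilon x\neq0\}$ an abelian group, in which we denote the inverse of $x$ by $\bar x$. For $\kappa,b\in\Gamma$, let $\calC(\kappa,b)$ be the category of spaces $V,V_0,\dots,V_3$ with maps $u_i:V_i\to V$ and $v_i:V\to V_i$ such that
\begin{equation}\label{star}
(u_0v_0)*(u_1v_1)*(u_2v_2)*(u_3v_3)=\kappa
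\end{equation}
and $v_iu_i=b$ for $i=1,2,3$. No condition is put on $\Delta:=v_0u_0$.

\medskip\noindent\emph{Step 1: framed systems form the category $\calC(\lambda-\varepsilon,c)$.}
Put $\kappa:=\lambda-\varepsilon$ and $\zeta:=z-\varepsilon=(u_1v_1)*(u_2v_2)*(u_3v_3)$. Note that $1+\varepsilon\zeta$ is invertible. Set $V_0:=W$, $u_0:=-X$ and $v_0:=Y(1+\varepsilon\zeta)^{-1}$. Then $(u_0v_0)*\zeta=\zeta-XY$, so \eqref{star} says exactly that $z=\lambda+XY$. With $\gamma:=C-\varepsilon$ we have $X\gamma=\zeta X$, hence
\begin{equation}\label{core}
\Delta*\gamma=\gamma-v_0X(1+\varepsilon\gamma)=\gamma-YX=\kappa.
\end{equation}

\medskip\noindent\emph{Step 2: the inner reflection, for $\kappa\neq0$.}
Put $E:=V_0\oplus\dots\oplus V_3$, and let $u:E\to V$ and $v:V\to E$ have components $u_i$ and $v_i$. Let $G:=vu$, and let $U$ be the strictly upper triangular part of this block matrix. Expanding \eqref{star} gives $u(1-\varepsilon U)^{-1}v=\kappa$. Thus $u$ is surjective, $v$ is injective, $V$ is identified with $\im G$, and the relation amounts to
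$$H^2=\kappa H,\quad\text{where } H:=(1-\varepsilon U)^{-1}G.$$
So $\calC(\kappa,b)$ is equivalent to the category of graded spaces $E$ with an endomorphism $G$ that satisfies this identity and whose last three diagonal blocks equal $b$. Here $\dim V=\rk H$. Put
$$q:=1+\varepsilon\kappa\quad\text{and}\quad G':=q^{-1}\bigl(G-\kappa(1-\varepsilon U)\bigr).$$
The strictly upper part of $G'$ is again $U$. Hence $H'=q^{-1}(H-\kappa)$, which has rank $\dim E-\rk H$ and satisfies $H'^2=\bar\kappa H'$, since $\bar\kappa=-\kappa/q$. The diagonal blocks of $G'$ are the $G_{ii}*\bar\kappa$. Repeating the operation gives back $G$. We obtain an equivalence $\calC(\kappa,b)\to\calC(\bar\kappa,b*\bar\kappa)$ which keeps the $V_i$, replaces $\Delta$ with $\Delta*\bar\kappa$, and replaces $\dim V$ with $\dim E-\dim V$.

\medskip\noindent\emph{Step 3: the outer reflection, for $b\neq0$.}
For $i=1,2,3$, the datum $(V_i,u_i,v_i)$ is equivalent to the idempotent $P_i:=b^{-1}u_iv_i$, and $bP_i=b*\bigl(\bar b(1-P_i)\bigr)$. Replacing the three $P_i$ with $1-P_i$ gives an equivalence $\calC(\kappa,b)\to\calC(\kappa*\bar b*\bar b*\bar b,\bar b)$. It keeps $V$, $V_0$ and $\Delta$, and replaces $\dim V_i$ with $\dim V-\dim V_i$ for $i=1,2,3$.

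\medskip\noindent\emph{Step 4.}
Apply the inner, outer, inner, outer and inner reflections, in this order. \emph{Until the end of the proof, the law $*$ is written additively.} With $r_i:=\dim V_i$ and $\rho:=r_1+r_2+r_3$, the successive data are:
$$\begin{array}{c|c|c|c}
\text{category} & v_0u_0 & \dim V & \dim V_i\ (i\geq1)\\ \hline
\calC(\kappa,\,c) & \Delta & n & r_i\\
\calC(-\kappa,\,c-\kappa) & \Delta-\kappa & m+\rho-n & r_i\\
\calC(2\kappa-3c,\,\kappa-c) & \Delta-\kappa & m+\rho-n & m+\rho-n-r_i\\
\calC(3c-2\kappa,\,2c-\kappa) & \Delta-3\kappa+3c & 3m+\rho-2n & m+\rho-n-r_i\\
\calC(\kappa-3c,\,\kappa-2c) & \Delta-3\kappa+3c & 3m+\rho-2n & 2m-n+r_i\\
\calC(3c-\kappa,\,c) & \Delta-4\kappa+6c & 4m-n & 2m-n+r_i
\end{array}$$
The reflections are defined when $\kappa\notin\{0,c,2c,3c\}$ and $2\kappa\neq3c$, which is the regularity of $\lambda$. (In \Inv, the isomorphism $x\mapsto1+x$ from $\Gamma$ to $\K^*$ takes $\kappa$ to $\lambda$ and $c$ to $-1$.) By Step 1, the last category is that of $\lambda^*$-framed systems. By \eqref{core}, $\gamma$ is replaced with $\gamma+2\kappa-3c$, which means that $C$ is replaced with $\varphi_\lambda(C)$. Finally, $\dim V-2\dim V_1$ is unchanged.
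\end{proof}

\subsection{Positive and negative framed systems}

In general, $\Phi$ preserves neither the injectivity of $X$ nor the surjectivity of $Y$, and without them the core does not determine the operator. We control this with the following notions.

\begin{Def}
A framed system $\calF$ is \textbf{positive} (respectively, \textbf{negative}) if $e(\calG)\geq0$ (respectively, $e(\calG)\leq0$) for every balanced subobject and every balanced quotient $\calG$ of $\calF$.

A system $M$ is \textbf{$\nu$-light} if it has no balanced subsystem or quotient $N$ such that $\nu$ is dominant for $z_N$. It is \textbf{light} if it is $\nu$-light for every regular $\nu$.
\end{Def}

The equivalence $\Phi$ preserves subobjects, quotients and balanced objects, and $e(\Phi\calG)=-e(\calG)$. Hence
\begin{equation}\label{swap}
\text{$\calF$ is positive iff $\Phi\calF$ is negative.}
\end{equation}
A direct sum of two $\nu$-light systems is $\nu$-light. Indeed, a balanced subsystem (or quotient) of the sum is an extension of balanced subsystems (or quotients) of the summands, and the rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks.

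\begin{lemma}\label{positive}
Let $\calF=(M,W,X,Y)$ be a positive $\lambda$-framed system. Then $X$ is injective, $Y$ is surjective, and $M$ is $\nu$-light for every $\nu\neq\lambda$.
\end{lemma}

\begin{proof}
The subobject $(0,\Ker X)$ and the quotient $(0,W/\im Y)$ are balanced. Their excesses are non-negative, so both are zero.

It follows that every subsystem or quotient $N$ of $M$ underlies a subobject or quotient $(N,W')$ of $\calF$ with $\dim W'=\rk(z_N-\lambda)$. Take $(N,YV_N)$ for a subsystem, and $\calF/(N',X^{-1}V_{N'})$ for $N=M/N'$. If $N$ is balanced, we deduce that $\rk(z_N-\lambda)\leq2|N|/k\leq|N|/2$. Then $\rk(z_N-\nu)\geq|N|/2\geq 2|N|/k$ for all $\nu\neq\lambda$.
\end{proof}

\begin{lemma}\label{negative}
Let $\calF=(M,W,X,Y)$ be a $\nu$-framed system, and put $\theta:=z-\nu$. Then $\calF$ is negative in each of the following cases:
\begin{enumerate}[(a)]
\item $M$ is $\nu$-light;
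\item $\Ker Y\subset\im\theta$, $\Ker\theta\subset\im X$, and $M$ underlies some positive $\nu$-framed system $\calF^+=(M,W^+,X^+,Y^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(N,W')$ be a balanced subobject or quotient of $\calF$. In case (a), we have $\dim W'\geq\rk(z_N-\nu)\geq2|N|/k$, as required. In case (b), we show that $\dim W'\geq|N|/2$, which is enough. Recall that $X^+$ is injective and $Y^+$ is surjective.
\begin{itemize}
\item \emph{The case of a subobject.} The subobject $\bigl(N,(X^+)^{-1}V_N\bigr)$ of $\calF^+$ has non-negative excess, so $\dim(V_N\cap\im\theta)\leq|N|/2$. Hence $\dim(V_N\cap\Ker Y)\leq|N|/2$, and $\dim W'\geq\dim YV_N\geq|N|/2$.
\item \emph{The case of a quotient.} Write $N=M/N'$ and let $\pi:V_M\to V_N$ be the projection. The quotient $\calF^+/(N',Y^+V_{N'})$ has non-negative excess, so $\pi(\Ker\theta)$ has codimension at most $|N|/2$ in $V_N$. This subspace lies in $\pi(\im X)$, which is the image of $W'$. \qedhere
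\end{itemize}
\end{proof}

\section{The case of no regular dominant scalar}\label{base}

We prove Theorem \ref{main}(a) in the stronger form needed for the induction.

\begin{prop}\label{light}
An admissible matrix for which no regular scalar is dominant is realized by a light system.
\end{prop}

We begin with thin matrices. The chains of eigenvalues used in the scalar cases below are of the same kind as those in \cite[Section 3]{dSPsq}.

\begin{lemma}\label{thin}
A thin admissible matrix $A$ is realized by a light system. In problem \Zk, it is moreover $4$-partite.
\end{lemma}

\begin{proof}
Let $V:=\K^n$ and $r:=\lfloor n/2\rfloor$. As no matrix of size $1$ is thin, we may assume $n\geq2$. Theorem \ref{rosen}, applied with $(2,\dots,2)$ or $(3,2,\dots,2)$, gives a subspace $L$ of dimension $r$ such that
$$\dim(L+AL)=2r\quad\text{and}\quad L+AL+A^2L=V.$$
Set $\eta:=1$ in \Inv{} and \Id, and $\eta:=0$ otherwise. Set $c:=0$ in \Zk.

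If $n$ is even, put $x:=0$. If $n$ is odd, choose $x\notin L+AL$ with $(A-\eta)x\in L$. This is possible: since $V=L+(A-\eta)(L+AL)$, any vector outside $L+AL$ can be corrected by a vector of $L+AL$. Choose a linear map $v:V\to L$ that equals $c$ on $L$ and takes $x$ to $(A-\eta)x$, and put
$$S:=(1+v)A\ \text{ in \Inv},\qquad S:=A-\eta-v\ \text{ otherwise.}$$
In \Inv, the involution $1+v$ exchanges $x$ and $Ax$, so $Sx=x$. In the other problems, $Sx=0$. Let $\overline S$ be the operator induced on $V/\K x$. It has the same Jordan blocks as $S$, except for the eigenvalue $1$ in \Inv{} and the eigenvalue $0$ otherwise.

Identifying $L$ with its image, we have $V/\K x=L\oplus\overline SL$. So $\overline S$ has a $2\times2$ block matrix with lower left block $I_r$. Conjugating by $\left[\begin{smallmatrix}I&Z\\0&I\end{smallmatrix}\right]$, which changes the complement of $L$, adds $Z$ to the first diagonal block and subtracts it from the second. We may thus write
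$$\overline S=\begin{bmatrix}F&G\\I_r&0\end{bmatrix}.$$
Then $\chi_{\overline S}=\det(t^2-tF-G)$ and $\Ker(\overline S-\alpha)\simeq\Ker(\alpha^2-\alpha F-G)$ for all $\alpha\in\overline{\K}$. We are free to add to $v$ any map $v':V\to L$ that vanishes on $L+\K x$. In \Sq{} and \Id, this changes $G$ arbitrarily and keeps $F$. In \Inv, it replaces $S$ with $(1+v')S$, which changes $F$ arbitrarily and keeps $G$.

\begin{itemize}
\item \emph{Problem \Inv.} Here $\det G=\pm1$. If $G$ is not scalar, write $-G=T_1T_2$ by Theorem \ref{FS}(b) and take $F:=T_1+T_2$. Then $t^2-tF-G=(t-T_1)(t-T_2)$, so all the eigenvalues of $\overline S$ are $\pm1$. If $-G=gI_r$, take $F$ cyclic with eigenvalues $g^j+g^{1-j}$, $1\leq j\leq r$. Then $\overline S$ is cyclic with eigenvalues $g^j$, $1-r\leq j\leq r$, and this list is invariant under inversion because $g^r=\pm1$. In both cases $S\sim S^{-1}$, so $A=(1+v)S$ is a product of three involutions.

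\item \emph{Problems \Sq{} and \Id.} The scalar $\tau:=\tr F=\tr S$ is $0$ in \Sq, and belongs to $\F_p=\{0,1,-1\}$ in \Id. If $F$ is not scalar, write $F=T_1+T_2$ by Theorem \ref{FS}(a) and take $G:=-T_1T_2$, so that $\chi_{\overline S}=t^{2r-1}(t-\tau)$. If $F=\delta I_r$, take $G$ cyclic with eigenvalues $j(j-1)\delta^2$, $1\leq j\leq r$. Then $\overline S$ is cyclic and
$$\chi_{\overline S}=\prod_{j=1}^r(t-j\delta)\bigl(t+(j-1)\delta\bigr)=t(t-\tau)\prod_{j=1}^{r-1}(t^2-j^2\delta^2).$$
By Theorem \ref{two}, $S$ is a sum of two square-zero matrices in \Sq, and $1+S$ is a sum of two idempotents in \Id. Hence $A=v+(\eta+S)$ is decomposable.

\item \emph{Problem \Zk.} As $\tr F=0$, we can write $F=T_1+T_2$ with $T_1$ and $T_2$ both $2$-partite. Choose a complement of $L$ in $V/\K x$ for which the diagonal blocks of $\overline S$ are $T_1$ and $T_2$, and let $L'$ be its inverse image in $V$. For the splitting $V=L\oplus L'$, the operators $A$ and $S$ have the same diagonal blocks. The first is $T_1$. The second kills $x$ and induces $T_2$, so it is also $2$-partite. Thus $A$ is $4$-partite, with $V_1\oplus V_2=L$.
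\end{itemize}

It remains to check lightness. If $k\geq5$, we take $V_i=0$ for $i\geq5$, and then no non-zero subquotient is level. Let $k=4$. In the first three problems, we take $V_1=L$, $v_1=v$, and the inclusion for $u_1$. If $N$ is a level subsystem, then $V_N$ contains a subspace $L_1$ of $L$ of dimension $|N|/2$, so $V_N=L_1\oplus AL_1$. If $N$ is a level quotient, then $V_N$ is generated under $z_N$ by the image of $L$, which has dimension at most $|N|/2$. In both cases the $\K[t]$-module $V_N$ is generated by $|N|/2$ vectors, so $z_N$ is thin.
\end{proof}

\begin{lemma}\label{large}
In problem \Zk, an admissible matrix $A$ with no dominant scalar is realized by a light system.
\end{lemma}

\begin{proof}
By Lemma \ref{thin}, we may assume that $m:=\rk(A-\lambda)$ satisfies $2m<n\leq km/2$ for some $\lambda$. In particular $k\geq5$ and $m\geq1$. Any system in which some $V_i$ vanishes is light. If $\lambda=0$, then \eqref{split} and Lemma \ref{thin} show that $A$ is $4$-partite, and we are done.

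Assume $\lambda\neq0$ and put $R:=1-\lambda^{-1}A_\lambda$, so that $\tr R=n\cdot1_\K$. By \eqref{dict}, idempotents $P_1,\dots,P_k$ with sum $R$, whose ranks add up to $n$, define a $\lambda$-framed system $\calF$ of size $n$ and core $A_\lambda$. If $m=1$, take $n$ of them equal to $1$ and the other $k-n>0$ equal to $0$. Then $X$ is injective and $Y$ is surjective, so the system realizes $A$, and it is light.

Let $m\geq2$. As $1\leq n-2m\leq(k-4)m/2$, we can choose $P_5,\dots,P_k$ whose ranks add up to $n-2m$, with $0<\rk P_5<m$. The matrix $R-2-\sum_{i\geq5}P_i$ has trace zero. We may assume it is not scalar, by adding to $P_5$ a non-zero matrix of the form $P_5Z(1-P_5)$ if necessary. It is then a sum of two nilpotent matrices. By Theorem \ref{two}(c), we obtain $R=\sum P_i$ with both $P_1+P_2$ and $P_3+P_4$ unipotent.

If the sum of two idempotents is unipotent, then it is invertible and does not have the eigenvalue $2$, so their images are complementary. Hence the ranks of the $P_i$ add up to $n$. For the same reason, every level subobject or quotient of $\calF$ has excess $0$. So $\calF$ is positive, and by Lemma \ref{positive} its system realizes $A$ and is $\nu$-light for $\nu\neq\lambda$. The proof of that lemma gives $k\rk(z_N-\lambda)=2|N|$ for every balanced subsystem or quotient $N$, so the system is also $\lambda$-light.
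\end{proof}

\begin{proof}[Proof of Proposition \ref{light}]
By the two lemmas, we may assume that a non-regular scalar $\lambda$ is dominant for $A$. Put $m:=\rk(A-\lambda)$. Any system whose operator is the scalar $\lambda$ is light. If $\lambda I_{n-2m}$ is decomposable, we therefore conclude by \eqref{split} and Lemma \ref{thin}.

Now $\lambda I_1$ is decomposable, except in \Inv{} with $\lambda^2=-1\neq1$. In that case $\lambda I_2=D(1,-1)D(\lambda,\lambda^{-1})$ is decomposable. So we are left with problem \Inv, with $\lambda^2=-1\neq1$ and $n$ odd. After splitting off copies of $\lambda I_2$, we may assume $n=2m+1$.

If only one of the $m+1$ Jordan blocks of $A$ for $\lambda$ had size $1$, these blocks would fill the whole space and $\det A$ would be $\pm\lambda$. Hence $A\sim D(A',\lambda I_2)$, where $A'$ is admissible of size $2m-1$ and $\rk(A'-\lambda)=m$. If $A'$ is thin, we are done. Otherwise it has an eigenspace of dimension at least $m$ for some $\beta\neq\lambda$, and then $A\sim D(\lambda I_{m+1},\beta I_m)$.

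Put $h:=-\lambda\beta$. Admissibility gives $h^{2m}=-1$. Let $r\leq m$ be the least positive integer with $h^{2r}=-1$, so that $h^2$ has order $2r$. Put $A'':=D(\lambda I_{r+1},\beta I_r)$. We have $D(\lambda,\beta)\sim\left[\begin{smallmatrix}\lambda+\beta&h\\1&0\end{smallmatrix}\right]$. Multiplying this matrix on the left by an involution $\left[\begin{smallmatrix}-1&y\\0&1\end{smallmatrix}\right]$ gives determinant $h$ and an arbitrary trace, so we can obtain the eigenvalues $h^j$ and $h^{1-j}$. Do this for $j=1,\dots,r$, and note that $h^{-r}=\pm\lambda$. We find an involution whose product with $A''$ has the distinct eigenvalues $h^j$, $-r\leq j\leq r$. This product is similar to its inverse, so $A''$ is decomposable.

Any system that realizes $A''$ is light. Indeed, the operator of a balanced subquotient is similar to $D(\lambda I_a,\beta I_b)$ with $a+b$ even and $b\leq r$, and its determinant is $\pm1$. This gives $h^{2b}=1$, so $b=0$. Finally, $A$ is similar to the direct sum of $A''$ and of the thin admissible matrix $D(\lambda I_{m-r},\beta I_{m-r})$, to which Lemma \ref{thin} applies.
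\end{proof}

\section{The case of a regular dominant scalar}\label{exact}

Here is the key result. Its hypothesis concerns some matrix linked to $A_\lambda$, which may have more Jordan blocks for $\lambda$ than $A$, whereas its conclusion concerns $A$ itself.

\begin{prop}\label{key}
Let $\lambda$ be regular and dominant for $A\in\Mat_n(\K)$. Assume that some decomposable matrix of size $n$ is $\lambda$-linked to $A_\lambda$. Then $A$ is realized by the system underlying a positive $\lambda$-framed system.
\end{prop}

\begin{proof}
We use induction on $n$. Set
$$m:=\rk(A-\lambda),\quad n^*:=km-n<n,\quad \nu:=\lambda^*,\quad C:=\varphi_\lambda(A_\lambda).$$
It suffices to construct a \emph{negative $\nu$-framed system of size $n^*$ with core $C$}. Indeed, by Proposition \ref{dual} and \eqref{swap}, it corresponds to a positive $\lambda$-framed system of size $n$ with core $A_\lambda$. By Lemma \ref{positive}, the operator $z$ of the latter satisfies $z_\lambda\sim A_\lambda$, whence $z\sim A$.

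The hypothesis and Proposition \ref{dual} show that some decomposable matrix $B$ of size $n^*$ is $\nu$-linked to $C$. \emph{Choose $B$ so that $\rk(B-\nu)$ is maximal.} Every system that realizes $B$ has a $\nu$-framing with core $C$. By Lemma \ref{negative}(a), we are done whenever $B$ is realized by a $\nu$-light system.

Assume first that $\nu$ is not dominant for $B$. If no regular scalar is dominant for $B$, we apply Proposition \ref{light}. If a regular $\nu'\neq\nu$ is dominant, the induction hypothesis applies to $B$ and $\nu'$, and the resulting system is $\nu$-light by Lemma \ref{positive}.

From now on, $\nu$ is dominant for $B$. Let $a_1\geq a_2\geq\cdots$ and $b_1\geq b_2\geq\cdots$ be the sizes of the Jordan blocks of $B$ and $C$ for $\nu$, so that $|a_i-b_i|\leq1$. We claim:
\begin{equation}\label{claim}
\text{there are no $i\neq j$ with $a_i=1$, $b_i\leq1$ and $1\leq a_j\leq b_j$.}
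\end{equation}
Otherwise, let $B'$ be obtained from $B$ by deleting the $i$-th block and lengthening the $j$-th by one. By Theorem \ref{flanders}, $B'$ is $\nu$-linked to $C$, and $B$ is $\nu$-linked to $B'_\nu$. If $\nu$ is dominant for $B'$, then $B'$ is decomposable by induction. If not, then $B'$ has no dominant scalar, because $\rk(B'-\alpha)=\rk(B-\alpha)$ for $\alpha\neq\nu$. Since $\chi_{B'}=\chi_B$, it is then decomposable by Proposition \ref{light}. In both cases $\rk(B'-\nu)>\rk(B-\nu)$ contradicts the choice of $B$. This proves \eqref{claim}.

\medskip\noindent\emph{Case 1: $b_i=2$ whenever $a_i=1$.}
Write $B=\nu+XY$ and $C=\nu+YX$, with $(X,Y)$ a direct sum as described after Theorem \ref{flanders}, and put $\theta:=XY$. We check, summand by summand, that $\Ker Y\subset\im\theta$ and $\Ker\theta\subset\im X$. This is clear on the invertible summand and when $a_i=0$. If $a_i\geq2$, then
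$$\Ker Y_i\subset\Ker X_iY_i\subset\im X_iY_i\subset\im X_i.$$
If $a_i=1$, then $Y_iX_i\neq0$, so $Y_i$ is injective and $X_i$ is surjective. By induction, $B$ is realized by the system underlying a positive $\nu$-framed system. Transporting $X$ and $Y$ to that system, we conclude by Lemma \ref{negative}(b).

\medskip\noindent\emph{Case 2: $a_i=1$ and $b_i\leq1$ for some $i$.}
By \eqref{claim}, we have $b_j=a_j-1$ for all $j\neq i$ with $a_j\geq1$. Moreover $k\rk(B-\nu)<2n^*<km$, so
$$0<m-\rk(B-\nu)=b_i+\sum_{j:\,a_j=0}b_j.$$
The indices $j$ in this sum exceed $i$, hence $b_i=1$. No other index $j$ has $a_j=1$, since \eqref{claim} would fail with $i$ and $j$ exchanged. Let $d:=n^*-\sum a_j$. Dominance gives
$$0<n^*-2\rk(B-\nu)=\sum_{j:\,a_j\geq1}(2-a_j)-d.$$
Therefore $d=0$, and all the blocks but one have size $2$. In other words,
$$B\sim B^{(s)}:=\nu+D(J_2,\dots,J_2,J_1),$$
with $s$ copies of $J_2$, where $n^*=2s+1$ and $(k-4)s<2$.

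Let $\sigma\leq s$ be the least integer such that some system of size $2\sigma+1$ satisfies $(z-\nu)^2=0$. Its operator is $\nu$-linked to $\nu I_\sigma=(B^{(\sigma)})_\nu$, and $\nu$ is dominant for $B^{(\sigma)}$. By induction, $B^{(\sigma)}$ is realized by a system $M_0$. Some composition factor of $M_0$ has odd size, which must be $2\sigma+1$ by minimality. So every subquotient of $M_0$ has size $0$ or $2\sigma+1$. A level system cannot have size $2\sigma+1$: its size is even if $k=4$, and it is a multiple of $k$ if $k\geq5$, in which case $2\sigma+1\leq3$. Hence $M_0$ is light.

Finally, $B$ is similar to the direct sum of $B^{(\sigma)}$ and of $\nu+D(J_2,\dots,J_2)$, with $s-\sigma$ blocks. The second summand is thin, and it is admissible because $B$ and $B^{(\sigma)}$ are. By Lemma \ref{thin}, $B$ is realized by a light system, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
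Part (a) follows from Proposition \ref{light}. Consider part (b). If $A$ is decomposable, there is a $\lambda$-framed system of size $n$ with core $A_\lambda$, and its image under $\Phi$ provides $B$. Conversely, $B$ provides a $\lambda^*$-framed system of size $n^*$ with core $\varphi_\lambda(A_\lambda)$. This corresponds under $\Phi$ to a $\lambda$-framed system of size $n$ with core $A_\lambda$, so $A$ is decomposable by Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of the corollaries]
Corollary \ref{idem} is the correspondence \eqref{dict} for $\lambda=-1$. For Corollary \ref{descent}, recall that a dominant scalar of a matrix over $\K$ lies in $\K$. By Theorem \ref{flanders}, every candidate $B$ over an extension is similar to a candidate over $\K$. By induction on the size, decomposability is thus independent of the field in each of the four problems. The same remark on candidates and Corollary \ref{idem} settle sums of $k$ idempotents. Square-zero matrices in characteristic $2$ are covered by \cite[Theorem 1.3]{dSPsq}. Corollary \ref{four} follows by induction on the size, since the rows \Sq{} and (Z$_4$) of the table coincide.
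\end{proof}

\begin{Rem}
We have not determined the sums of three idempotents when the characteristic is neither $2$ nor $3$. By \eqref{dict}, this amounts to describing the $3$-partite matrices. The duality persists for $k=3$, but a matrix may then have two dominant eigenvalues, possibly conjugate over $\K$, and the proofs of Lemmas \ref{positive} and \ref{negative} no longer apply.
\end{Rem}

\begin{thebibliography}{99}
\small
\bibitem{Bal} C.S. Ballantine, Products of involutory matrices I, \emph{Linear Multilinear Algebra} 5 (1977), 53--62.
\bibitem{Bot} J.D. Botha, Sums of two square-zero matrices over an arbitrary field, \emph{Linear Algebra Appl.} 436 (2012), 516--524.
\bibitem{CB1} W. Crawley-Boevey, On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero, \emph{Duke Math. J.} 118 (2003), 339--352.
\bibitem{CB2} W. Crawley-Boevey, Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity, \emph{Publ. Math. IH\'ES} 100 (2004), 171--207.
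\bibitem{CBH} W. Crawley-Boevey, M.P. Holland, Noncommutative deformations of Kleinian singularities, \emph{Duke Math. J.} 92 (1998), 605--635.
\bibitem{CBHu} W. Crawley-Boevey, A. Hubery, The Deligne--Simpson problem, arXiv:2509.11998.
\bibitem{CBS} W. Crawley-Boevey, P. Shaw, Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem, \emph{Adv. Math.} 201 (2006), 180--208.
\bibitem{DR} M. Dettweiler, S. Reiter, An algorithm of Katz and its application to the inverse Galois problem, \emph{J. Symbolic Comput.} 30 (2000), 761--798.
\bibitem{Djo} D.\v{Z}. Djokovi\'c, Product of two involutions, \emph{Arch. Math.} 18 (1967), 582--584.
\bibitem{Fil} P.A. Fillmore, On similarity and the diagonal of a matrix, \emph{Amer. Math. Monthly} 76 (1969), 167--169.
\bibitem{Fla} H. Flanders, Elementary divisors of $AB$ and $BA$, \emph{Proc. Amer. Math. Soc.} 2 (1951), 871--874.
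\bibitem{GHR} W.H. Gustafson, P.R. Halmos, H. Radjavi, Products of involutions, \emph{Linear Algebra Appl.} 13 (1976), 157--162.
\bibitem{HPdiff} R.E. Hartwig, M.S. Putcha, When is a matrix a difference of two idempotents?, \emph{Linear Multilinear Algebra} 26 (1990), 267--277.
\bibitem{HPsum} R.E. Hartwig, M.S. Putcha, When is a matrix a sum of idempotents?, \emph{Linear Multilinear Algebra} 26 (1990), 279--286.
\bibitem{Katz} N.M. Katz, \emph{Rigid local systems}, Princeton University Press, 1996.
\bibitem{KRS} S.A. Kruglyak, V.I. Rabanovich, Yu.S. Samo\u{\i}lenko, On sums of projections, \emph{Funct. Anal. Appl.} 36 (2002), 182--195.
\bibitem{Liu} K.-M. Liu, Decomposition of matrices into three involutions, \emph{Linear Algebra Appl.} 111 (1988), 1--24.
\bibitem{Ros} H.H. Rosenbrock, \emph{State-space and multivariable theory}, Nelson, 1970.
\bibitem{dSPtwo} C. de Seguins Pazzis, On linear combinations of two idempotent matrices over an arbitrary field, \emph{Linear Algebra Appl.} 433 (2010); arXiv:0907.4436.
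\bibitem{dSP} C. de Seguins Pazzis, On sums of idempotent matrices over a field of positive characteristic, \emph{Linear Algebra Appl.} 433 (2010); arXiv:0907.5360.
\bibitem{dSPsq} C. de Seguins Pazzis, A note on sums of three square-zero matrices, \emph{Linear Multilinear Algebra} 65 (2017); arXiv:1605.05131.
\bibitem{Shu} C. Shu, The tame Deligne--Simpson problem, arXiv:2509.11841.
\bibitem{Sou} A.R. Sourour, A factorization theorem for matrices, \emph{Linear Multilinear Algebra} 19 (1986), 141--147.
\bibitem{Tak} K. Takahashi, Eigenvalues of matrices with given block upper triangular part, \emph{Linear Algebra Appl.} 239 (1996), 175--184.
\bibitem{Wang} J.-H. Wang, The length problem for a sum of idempotents, \emph{Linear Algebra Appl.} 215 (1995), 135--159.
\bibitem{WW} J.-H. Wang, P.Y. Wu, Sums of square-zero operators, \emph{Studia Math.} 99 (1991), 115--127.
\bibitem{Won} M.J. Wonenburger, Transformations which are products of two involutions, \emph{J. Math. Mech.} 16 (1966), 327--338.
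\bibitem{Wu} P.Y. Wu, Sums of idempotent matrices, \emph{Linear Algebra Appl.} 142 (1990), 43--54.
\bibitem{Zab} I. Zaballa, Matrices with prescribed rows and invariant factors, \emph{Linear Algebra Appl.} 87 (1987), 113--146.
\end{thebibliography}

\end{document}
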